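\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\title{\textbf{Nested fibres and the Waring--Siegel problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Davidson recently bounded the Waring number $G_\K(k)$ of a number field by the larger of the primitive local width $H_\K(k)$ and $6.873k$, with the coefficient $6.216216302$ for large $k$. We give a short proof of every assertion of his main theorem, and obtain
$G_\K(k)\le\max\{H_\K(k),\min(6.873k,\,6.2k+6\log k)\}$ for all $k\ge3$. The gain comes from using a chain of fibres and stopping at the first one that contains few large values. The numerical work can be done by hand. We also give a short proof of the estimate $H_\K(k)\ll k\log(2k)$.
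\end{abstract}

\section{Introduction}
In the ring of integers $\OO$ of a number field $\K$, the $k$th powers may generate a proper additive subgroup $J_k$. Following Siegel \cite{Sie}, one tries to represent only the elements of this subgroup. Let $G_\K(k)$ be the least $s$ such that each totally positive $\nu\in J_k$ of large enough norm is a sum of at most $s$ $k$th powers of nonzero totally positive integers $x_i$ with $Nx_i\ll(N\nu)^{1/k}$. The threshold and the implied constant may depend on $\K$ and $k$.

For the integer ring $A$ of a finite completion, define $J_k(A)$ in the same way. Let $h_k(A)$ be the least $s$ such that each element of $J_k(A)$ is a sum of $s$ $k$th powers in $A$, one of them a unit. The primitive local width $H_\K(k)$ is the supremum of $h_k(A)$ over the finite places. The following is the main theorem of \cite{Dav}, with its table of effective coefficients.

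\begin{theorem}[Davidson]\label{thm:dav}
Put $C_1=6.216216302$. For $k$ above a cutoff that does not depend on $\K$,
\[
G_\K(k)\le\max\{H_\K(k),\lfloor C_1k-\sqrt k\rfloor\}.
\]
Also $G_\K(k)\le\max\{H_\K(k),\lfloor Bk\rfloor\}$ for $k\ge k_0$, where
\[\small
\begin{array}{c|cccccccccccc}
k_0&3&120&125&150&200&250&500&10^3&10^4&10^5&10^6&10^{12}\\\hline
B&6.873&6.830&6.823&6.762&6.655&6.611&6.528&6.490&6.442&6.346&6.295&6.258
\end{array}
\]
Each fixed field has $\limsup_k G_\K(k)/k\le C_1$. Finally, $G_\K(k)\ll k\log(2k)$ for $k\ge2$, with an absolute constant.
\end{theorem}

We deduce it from a slightly stronger statement.

\begin{theorem}\label{thm:main}
For every number field and every $k\ge3$,
\[
G_\K(k)\le\max\{H_\K(k),\ \min(6.873k,\ 6.2k+6\log k)\}.
\]
For $k\ge2$ one has $H_\K(k)\le4k+O_\K(\log^2k)$, and $H_\K(k)\ll k\log(2k)$ with an absolute constant.
\end{theorem}

The first linear bound over $\mathbb Q$ is due to Chow and Dietmann \cite{CD}. They use roots with many marked prime factors and count the large values of the Weyl sum on a fibre of $\alpha\mapsto m^k\alpha$. Explicit coefficients over $\mathbb Q$ followed in \cite{DavQ,Wnew}. The coefficient $C_1$ is reached in \cite{Dav} by improving the individual entries of the Gram matrix on a fibre. That proof combines arithmetic exponent pairs, a two-coefficient estimate of Wooley, prime multipliers and stationary phase. It integrates a profile with $43{,}453$ affine pieces, and its explicit ranges of $k$ need further machine calculations.

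We use only two simple estimates for the entries and change the recursion instead. Suppose that a fibre is divided into smaller fibres. If a small fibre has few large values, we stop there. If every occupied small fibre has many, Parseval's identity collapses each of them to a single row of the Gram matrix, and a weaker bound for the entries then suffices. Applied to a longer chain, the same alternative replaces efficient differencing, so no initial smooth mean value is needed. In the local problem we perturb the constant term of a split polynomial, which replaces the two-block Jacobian calculation of \cite{Dav}.

Much of the framework is borrowed, although we prove what we use. The marked sums, the M\"obius decomposition of the Gram matrix and the treatment of roots sharing a factor with $m$ come from \cite{CD}. The recursion on moments, the free cofactor, the absorption of an even moment and Lemma~\ref{lem:vdc} follow \cite{Dav,DavQ}. So do the subgroups of Witt vectors and the count in Lemma~\ref{lem:count}. Proposition~\ref{prop:save}(a) is a form of Wooley's efficient differencing \cite{W92}. Differencing by a divisor of the modulus goes back to Heath-Brown \cite{HB78}, and Lemma~\ref{lem:vin} adapts his spacing argument \cite{HB17}.

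Section~\ref{sec:torus} lists the quoted results, and Section~\ref{sec:local} treats the local width. Section~\ref{sec:global} reduces the global problem to a moment estimate, which is proved in Sections~\ref{sec:sums} and~\ref{sec:nested}. Section~\ref{sec:num} evaluates the coefficient.

\section{The trace torus and the quoted estimates}\label{sec:torus}
Put $n=[\K:\mathbb Q]$ and $V=\K\otimes\mathbb R$. For $x\in V$ write $|x|=\max_v|x_v|$ and $Nx=\prod_v|x_v|^{d_v}$, where $d_v$ is the local degree. Let $V_+$ consist of the points with positive real and nonzero complex coordinates. With $\mathfrak D$ the different, give $\T=V/\mathfrak D^{-1}$ its probability measure, and let $\|\alpha\|$ be the distance to $0$. Put $e(x)=\exp(2\pi i\operatorname{Tr}x)$. The symbol $\E$ denotes an average.

The \emph{conductor} of a torsion point of $\T$ is its annihilator in $\OO$. For $0\ne d\in\OO$, multiplication by $d$ preserves the measure on $\T$. Its kernel $\T[d]$ has $Nd$ elements, and a coset of $\T[d]$ is called a \emph{$d$-fibre}.

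Let $B(X)=\{x\in\OO:|x|\le X^{1/n}\}$. Call $d$ \emph{balanced} if $|d_v|\asymp(Nd)^{1/n}$ for all $v$. Division by a balanced $d$ shows that, for all $X>0$,
\begin{equation}\label{eq:pack}
\#\{x\in B(X):x\equiv x_0\bmod d\}\ll1+X/Nd,\qquad
\#\{0\ne x\in B(X):d\mid x\}\ll X/Nd.
\end{equation}
A \emph{weight at volume $X$} is a function $w_X(x)=w(x/X^{1/n})$, with $w$ in a bounded subset of $C_c^\infty(V)$. Fourier inversion separates its variables:
\begin{equation}\label{eq:sep}
w_X(x+y)=\int_V\widehat w(\xi)\,e(\xi x/X^{1/n})\,e(\xi y/X^{1/n})\,d\xi,\qquad\int_V|\widehat w|\ll1.
\end{equation}

We quote three analytic results.
\begin{itemize}
\item By the prime ideal theorem in narrow classes \cite{Nar}, there are $\gg Y/\log Y$ prime ideals of norm in $(Y,2Y]$ with a totally positive generator. By the unit theorem the generator can be taken balanced. We fix one for each ideal and call it a \emph{mark}.
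\item If $\gamma\in\K/\mathfrak D^{-1}$ has conductor $\mathfrak q$ of norm $Q_\gamma$, then $C(\gamma)=\E_{x\bmod\mathfrak q}\,e(\gamma x^k)$ is $O(Q_\gamma^{-1/k+\eps})$. This is due to Hua \cite{Hua}.
\item For $t=D(D+1)/2$, the system $\sum_{i\le t}(x_i^j-y_i^j)=0$ $(1\le j\le D)$ has $O(H^{t+\eps})$ solutions in $B(H)$. This is Vinogradov's mean value theorem for number fields, proved by Wooley \cite[\S15]{W19}.
\end{itemize}

\begin{lemma}\label{lem:sample}
Let $H\ge1$ and $|u(y)|\le1$, and put
\[
T(\mathbf a)=H^{-1}\sum_{y\in B(H)}u(y)e(a_1y+\dots+a_Dy^D).
\]
Call $\mathbf a,\mathbf a'\in\T^D$ neighbours if $\|a_j-a'_j\|\le H^{-j/n}$ for all $j$. If each member of a finite family has at most $R$ neighbours in the family, counting itself, then the sum of $|T|^{D(D+1)}$ over the family is $O(RH^\eps)$.
\end{lemma}
\begin{proof}
Let $t=D(D+1)/2$. The frequencies of $T^t$ lie in $\prod_jB(O(H^j))$. Thus $T^t=T^t*\phi$, where the Fourier coefficients of $\phi$ are a product of weights equal to $1$ on these boxes. Poisson summation gives
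\[
|\phi(\mathbf a)|\ll\prod_jH^j(1+H^{j/n}\|a_j\|)^{-n-1}.
\]
Hence $\int|\phi|\ll1$, and the translates of $|\phi|$ by the family have sum $O(RH^t)$. Cauchy's inequality gives $|T|^{2t}\ll|T|^{2t}*|\phi|$. The required sum is therefore $O(RH^t\int|T|^{2t})$, and the mean value theorem applies.
\end{proof}

\section{The local width}\label{sec:local}
Let $A$ be the integer ring of a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$, valuation $v$ normalized by $v(\varpi)=1$, and residue field of order $q=p^f$. Write $k=mp^a$ with $p\nmid m$. Put $e'=v(p)-1$ for odd $p$ and $e'=v(2)$ for $p=2$.

\begin{theorem}\label{thm:local}
One has $h_k(A)\le4k+1+(a+1)^2(p-1)fe'$. Also $h_k(A)\ll(a+1)k$ with an absolute constant.
\end{theorem}

In a fixed field $e'=0$ at all but finitely many places, so this gives the local assertions of Theorem~\ref{thm:main}.

Let $\mathfrak c=p^{a+1}A$ for odd $p$, and $\mathfrak c=2^{a+1}\varpi A$ for $p=2$. The polynomial $((1+pz)^k-1)/p^{a+1}$ is integral with linear term $mz$, and is congruent to $mz$ modulo $p$ when $p$ is odd. By Hensel's lemma,
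\begin{equation}\label{eq:lift}
1+\mathfrak c\subseteq(A^\times)^k.
\end{equation}

We use the additive group $W_{a+1}(A)$ of Witt vectors $z=(z_0,\dots,z_a)$; see \cite[II.6]{Ser}. The ghost components $\sum_{j\le l}p^jz_j^{p^{l-j}}$ are additive. Denote the last one by $\phi$, and put $[x]=(x,0,\dots,0)$, so that $\phi([x^m])=x^k$. The $j$th coordinate of $z-z'$ is an integer polynomial that is homogeneous of weight $p^j$ when coordinate $i$ has weight $p^i$. Consequently, if $\nu_j\ge0$ and $\nu_{j+1}\le p\nu_j$, then
\[
I=\{z:v(z_j)>\nu_j\text{ for all }j\}
\]
is a subgroup. The coordinate $z_j$ is additive on the vectors whose earlier coordinates vanish. It follows that $I$ has index at most $q^{\sum(1+\nu_j)}$.

\subsection{Counting in a finite quotient}
\begin{lemma}\label{lem:count}
Modulo $\phi(I)+\mathfrak c$, each element of $J_k(A)$ is a sum of at most $4k+(a+1)(p-1)f\sum\nu_j$ $k$th powers.
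\end{lemma}
\begin{proof}
Let $\Gamma$ be the group of $k$th powers of the $(q-1)$th roots of unity. The ring $R=\mathbb Z_p[\Gamma]$ is unramified. Let $E$ be its residue field, with $|E|^t=q$. Let $L$ be least such that each element of $E$ is the reduction of a sum of at most $L$ members of $\Gamma$. Each further summand gains a whole $\Gamma$-coset until $E$ is filled, so $L\le(|E|-1)/|\Gamma|\le m/t$. A basis of $E$ drawn from $\Gamma$ gives $L\le(p-1)f/t$.

The subgroup $\phi(I)$ is stable under $\Gamma$, since $\zeta^{p^a}\phi(z)=\phi((\zeta^{p^j}z_j)_j)$. Thus the image $G$ of $J_k(A)$ modulo $\phi(I)+\mathfrak c$ is a finite $R$-module. Adjoining $k$th powers one at a time gives a filtration of $G$ with $G_i/G_{i-1}\simeq R/p^{\lambda_i}$. By expansion in digits, each class in $R/p^\lambda$ is a sum of at most $L(1+p+\dots+p^{\lambda-1})$ members of $\Gamma$. Working down the filtration, we represent any element of $G$ with at most
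\[
L\sum_i(1+p+\dots+p^{\lambda_i-1})=L\sum_{s\ge0}c_s\sum_i(\lambda_i-s)_+\le tL\sum_{s\ge0}c_s\log_q|p^sG|
\]
powers, where $c_0=1$ and $c_s=p^s-p^{s-1}$ for $s\ge1$. The inequality holds because $p^sG_i/p^sG_{i-1}$ maps onto $p^s(G_i/G_{i-1})$.

For $s\le a$ we have
\[
p^s\phi(z)\equiv\phi(0,\dots,0,z_0^{p^s},\dots,z_{a-s}^{p^s})\pmod{p^{a+1}}.
\]
Modulo $\phi(I)+p^{a+1}A$, the map $p^s\phi$ therefore factors through $W_{a+1-s}(A)$ and kills the subgroup with thresholds $\nu_{j+s}/p^s$. For odd $p$ this gives $\log_q|p^sG|\le a+1-s+p^{-s}\sum\nu_j$, and $p^{a+1}G=0$. For $p=2$ the smaller modulus $\mathfrak c$ adds at most $1$ for each $s\le a+1$, and $2^{a+2}G=0$. In both cases the count is at most $tL(4p^a+(a+1)\sum\nu_j)$. Use $tL\le m$ in the first term and $tL\le(p-1)f$ in the second.
\end{proof}

\subsection{Perturbing a split polynomial}
\begin{lemma}\label{lem:split}
Let $0\le j\le a$ and $r=mp^j$. There are $\beta_1,\dots,\beta_r\in A$ with the following property. If $v(c)>4r/q$, then for some $\xi_1,\dots,\xi_r\in A$ the vector $z=\sum_i([\xi_i^m]-[\beta_i^m])$ has $z_l=0$ for $l<j$, $z_j=mc$, and $c\mid z_l$ for all $l$.
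\end{lemma}
\begin{proof}
Write $0,\dots,r-1$ in base $q$ and read the digits as $\varpi$-adic digits. This gives points $\beta_i$ with at most $\lceil r/q^l\rceil$ in any class modulo $\varpi^l$. They are distinct modulo $\varpi^\lambda$, where $\lambda=\lceil\log_qr\rceil$. Put $P(T)=\prod(T-\beta_i)$. Both $\lambda-1$ and $v(P'(\beta_i))\le\sum_{l\ge1}(\lceil r/q^l\rceil-1)$ are at most $(r-1)/(q-1)\le2r/q$. Hence $\varpi^\lambda P'(\beta_i)$ divides $c$. Since
\[
P(\beta_i+\varpi^\lambda T)\big/\bigl(\varpi^\lambda P'(\beta_i)\bigr)\equiv T\pmod\varpi,
\]
Hensel's lemma gives a root $\xi_i\equiv\beta_i\pmod{\varpi^\lambda}$ of $P-c$ for each $i$.

By Newton's identities, the power sums of the $\xi_i$ and the $\beta_i$ agree below degree $r$ and differ by $rc$ in degree $r$. The ghost components of $z$ now give the values of $z_0,\dots,z_j$. Finally, the coordinates of $\sum[\xi_i^m]$ are integer polynomials in the coefficients of $P-c$. Thus $z$ vanishes in $W_{a+1}(A/cA)$.
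\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\tau\in J_k(A)$. If all $\nu_j=e'$, then $\phi(I)\subseteq\mathfrak c$. Apply Lemma~\ref{lem:count} to $\tau-1$ and use \eqref{eq:lift} for the last summand. This proves the first bound.

For the second, put $b=a-f$, which may be negative, and
\[
\mu_j=4(b-j)_+,\qquad \nu_j=(\mu_j+4)\,mp^{\min(j,b)}.
\]
Then $\nu_{j+1}\le p\nu_j$. We have $\nu_j=4k/q$ for $j\ge b$, and the other terms decay geometrically, so $\sum\nu_j\ll(f+1)k/q$. The count in Lemma~\ref{lem:count} is thus $O((a+1)k)$.

Given $j$ and $y$ with $v(y)>\nu_j$, apply Lemma~\ref{lem:split} with $c=y/(m\varpi^{\mu_jr})$. This is allowed, because $v(c)>4r$ if $j<b$ and $v(c)>4k/q$ if $j\ge b$. Multiply all the $\xi_i$ and $\beta_i$ by $\varpi^{\mu_j}$, which multiplies $z_l$ by $\varpi^{\mu_jmp^l}$. The new vector is $(0,\dots,0,y,\dots)$, with $y$ in position $j$. It lies in $I$: for $l>j$ its $l$th coordinate has valuation exceeding $\mu_jmp^l\ge\nu_l$ if $j<b$, and exceeding $4k/q=\nu_l$ if $j\ge b$.

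Eliminating coordinates in turn, we write each element of $I$ as a sum of $a+1$ such vectors. Applying $\phi$, we obtain a fixed $\tau_0\in J_k(A)$ such that each element of $\tau_0+\phi(I)$ is a sum of $\sum_jmp^j\le2k$ powers. Apply Lemma~\ref{lem:count} to $\tau-1-\tau_0$ and finish with \eqref{eq:lift}.
\end{proof}

\section{From a moment estimate to representations}\label{sec:global}
Fix $\ell\ge0$ and let $Y$ be large. Given disjoint sets $\mathcal P_1,\dots,\mathcal P_\ell$, each of $\gg Y/\log Y$ marks, define the \emph{marked sum}
\[
F_\ell(\alpha)=\E_{\pi_1\in\mathcal P_1}\cdots\E_{\pi_\ell\in\mathcal P_\ell}\,e\bigl(\alpha(\pi_1\cdots\pi_\ell)^k\bigr).
\]
Implied constants may now depend on $\K$, $k$, $\ell$, $\eps$ and other fixed parameters, but not on $Y$. Call $(s,\Delta)$ \emph{admissible} if there is a constant $C_0$, independent of $\ell$, such that every marked sum satisfies
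\begin{equation}\label{eq:adm}
\int_\T|F_\ell|^s\ll Y^{(\Delta-k)\ell+C_0+\eps}.
\end{equation}
Orthogonality and unique factorization show that $(2,k-1)$ is admissible.

\subsection{Ordinary sums}
For $w\in C_c^\infty(V_+)$ put
\[
f(\alpha)=X^{-1}\sum_{x\in\OO}w_X(x)e(\alpha x^k),\qquad I_w(t)=\int_Vw(y)e(ty^k)\,dy,
\]
where $\OO$ has covolume one. The power map is a local diffeomorphism on $V_+$. Hence $I_w$ is the Fourier transform of a smooth density of compact support, and it decreases rapidly. Write $\langle t\rangle=\prod_v(1+|t_v|)^{d_v}$. Let $\M(R)$ consist of the points $\gamma+X^{-k/n}t$ with $\gamma\in\K$ and $Q_\gamma\langle t\rangle\le R$. At most $Q$ points have a given conductor of norm $Q$. For $s>2k$, Hua's bound therefore gives some $\tau>0$ with
\begin{equation}\label{eq:conv}
\sum_{\gamma\in\K/\mathfrak D^{-1}}Q_\gamma^\tau|C(\gamma)|^s<\infty.
\end{equation}

\begin{lemma}\label{lem:ord}
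Let $k\ge2$ and $0<\eta<1/5$. On $\M(X^{1-\eta})$ one has
\[
f(\gamma+X^{-k/n}t)=C(\gamma)I_w(t)+O(X^{-A})
\]
for every $A$. Elsewhere $|f|\ll X^{(5\eta-1)/(k(k-1))}$.
\end{lemma}
\begin{proof}
Apply Poisson summation modulo the conductor $\mathfrak q$. The zero frequency gives the main term. A frequency $0\ne\xi\in\mathfrak q^{-1}\mathfrak D^{-1}$ contributes at most $|\int w(y)e(ty^k-X^{1/n}\xi y)\,dy|$. Since $N\xi\gg1/Q_\gamma$, the number $\rho=\max_vX^{1/n}|\xi_v|/(1+|t_v|)$ is $\gg X^{\eta/n}$. Integration by parts at the maximizing place saves any power of $\rho$. There are $(X\rho)^{O(1)}$ frequencies of at most this size, so the first assertion follows.

For the second, replace $x$ by $y+h$, average over $h\in B(X)$, and use \eqref{eq:sep}. We are left with averages $\E_h|T(\mathbf a(h))|$ as in Lemma~\ref{lem:sample}, with $D=k-1$ and $a_{k-1}(h)=k\alpha h$. The factor $e(\alpha y^k)$ is part of $u(y)$. By H\"older's inequality it suffices to show that each point has $O(X^{4\eta})$ neighbours.

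Otherwise divide both $B(X)$ and the tolerance box for $a_{k-1}$ into $O(X^{2\eta})$ smaller boxes. The pigeonhole principle gives $0\ne h\in B(X^{1-2\eta})$ and $c\in\mathfrak D^{-1}$ with $|k\alpha h-c|\le X^{-(k-1+2\eta)/n}$. Take $\gamma=c/(kh)$. Then $Q_\gamma\ll Nh$ and $1+|t_v|\ll X^{(1-2\eta)/n}/|h_v|$. Hence $Q_\gamma\langle t\rangle\ll X^{1-2\eta}$, which puts $\alpha$ in $\M(X^{1-\eta})$.
\end{proof}

For $s>2k$ and $1\le R\le X$, the lemma and \eqref{eq:conv} give
\begin{equation}\label{eq:prune}
\int_{\M(X^{1-\eta})}|f|^s\ll X^{-k},\qquad\int_{\M(X^{1-\eta})\setminus\M(R)}|f|^s\ll X^{-k}R^{-\tau}.
\end{equation}

\subsection{The local-to-global step}
\begin{theorem}\label{thm:transfer}
Let $k\ge2$ and let $(s_0,\Delta)$ be admissible. Let $b>k(k-1)\Delta$ be a positive integer, and let $S\ge s_0+b$ be even with $S>2k$. Then $G_\K(k)\le\max\{H_\K(k),S\}$.
\end{theorem}
\begin{proof}
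Put $s=\max\{H_\K(k),S\}$. Fix a large $\ell$ and a small $\eta$, and write $X=(N\nu)^{1/k}=Y^{\ell+1}$. After multiplying by the $k$th power of a totally positive unit, we may assume that $\nu_0=\nu/X^{k/n}$ lies in a fixed compact subset of $V_+$. The numbers $c=\pi_1\cdots\pi_\ell/Y^{\ell/n}$ also lie in such a set. Choose nonnegative $w',w\in C_c^\infty(V_+)$ such that, for all these $c$, we have $w(y)\ge w'(y/c)$, with $w'(y/c)=1$ whenever $y\in V_+$ and $y^k$ is within a fixed small distance of $\nu_0/s$. Form $f$ with $w$, and put
\[
F(\alpha)=Y^{-1}\sum_zw'_Y(z)F_\ell(z^k\alpha).
\]
Both sums are $O(1)$. Minkowski's inequality and \eqref{eq:adm} give $\int|F|^{s_0}\ll X^{\Delta-k+O(1/\ell)}$. By Lemma~\ref{lem:ord} and the choice of $\ell$ and $\eta$,
\begin{equation}\label{eq:minor}
\int_{\T\setminus\M(X^{1-\eta})}|f|^b|F|^{S-b}=o(X^{-k}).
\end{equation}

A root has $O(1)$ factorizations $z\pi_1\cdots\pi_\ell$, so the coefficients of $F$ are $O(X^\eps)$ times those of $f$. The even moment $J=\int|F|^S$ is a weighted count of solutions. Enlarging $b$ of its variables and using \eqref{eq:minor}, \eqref{eq:prune} and H\"older's inequality, we find
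\[
J\ll X^\eps\int|f|^b|F|^{S-b}\ll X^\eps\bigl(X^{-k}+X^{-kb/S}J^{1-b/S}\bigr).
\]
Hence $J\ll X^{-k+\eps}$ for every $\eps>0$, with $\ell$ fixed. The same three estimates now show that the complement of $\M(Y^{1/2})$ contributes $o(X^{-k})$ to
\[
\mathcal R=\int_\T f^{s-S+b}F^{S-b}e(-\alpha\nu)\,d\alpha.
\]

The arcs of $\M(Y^{1/2})$ are disjoint, since an overlap would give
\[
1\ll Q_\gamma Q_{\gamma'}N(\gamma-\gamma')\le X^{-k}Y.
\]
On these arcs every mark $\pi$ is prime to the conductor, so multiplying $\gamma$ by $\pi^k$ does not change $C(\gamma)$. Apply Lemma~\ref{lem:ord} to the sum over $z$, at volume $Y$. It gives $F=C(\gamma)I_{w''}(t)+O(X^{-A})$, where $w''(y)=\E_c\,w'(y/c)/Nc$. By \eqref{eq:conv},
\[
X^k\mathcal R=\sum_\gamma C(\gamma)^se(-\gamma\nu)\cdot\int_VI_w(t)^{s-S+b}I_{w''}(t)^{S-b}e(-t\nu_0)\,dt+o(1).
\]
The integral is the value at $\nu_0$ of a convolution of $s$ nonnegative densities, each $\gg1$ near $\nu_0/s$. It is therefore $\gg1$.

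The series is the product of the local densities, and the product converges absolutely and uniformly in $\nu$. At a prime $\mathfrak p$, take a local solution with $x_1$ a unit, and put $j=2v_{\mathfrak p}(k)+1$. By Hensel's lemma, every $(x_2,\dots,x_s)$ that agrees with it modulo $\mathfrak p^j$ extends to a solution. The density is thus at least $(N\mathfrak p)^{-j(s-1)}$, and the series is $\gg1$. Hence $\mathcal R>0$. All the roots counted lie in $V_+$ and have norm $O(X)$.
\end{proof}

\section{Exponential sums on a fibre}\label{sec:sums}
From now on $k\ge3$ and $X=Y^\ell$, and $m$ is a product of at most $\ell$ distinct marks. A divisor of $m^k$ will mean a product of powers of these marks. There are $O(1)$ such divisors, all balanced, and we identify conductors with them. Put $G(h)=N((h,m^k))$. By \eqref{eq:pack},
\begin{equation}\label{eq:gcd}
\sum_{0\ne h\in B(H)}G(h)\ll H.
\end{equation}
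We write $A\lesssim B$ for $A\ll Y^CB$, where $C$ depends only on $k$. The loss $Y^C=X^{C/\ell}$ will be negligible for large $\ell$. Call $g:\OO\to\mathbb C$ \emph{bounded} if $|g|\ll1$ and $g$ is supported in $B(O(X))$. For $\Psi\in\OO[x]$ put
\[
Z(g,\Psi;\alpha)=X^{-1}\sum_xg(x)e(\alpha\Psi(x)),\qquad Z(g;\alpha)=Z(g,x^k;\alpha).
\]

\subsection{Differencing}
Let $\Psi$ have degree $j\le k$, and let $\Omega$ be a union of classes modulo $m$. Say that $\Omega$ is \emph{regular} for $\Psi$ if $\Psi',\dots,\Psi^{(j)}$ are prime to $m$ on $\Omega$. Say that it is \emph{separated} if the polynomials
\[
\frac{\Psi^{(i)}(x)-\Psi^{(i)}(y)}{x-y}\qquad(0\le i<j)
\]
are prime to $m$ for all $x,y\in\Omega$. The integers prime to $m$ form a regular set for $x^k$, since $Y$ is large.

Every regular set splits into $O(1)$ separated sets. Indeed, modulo a mark each $\Psi^{(i)}$ with $i<j$ is nonconstant, and hence at most $k$-to-one. Colour the residues with $k^k$ colours so that all these maps are injective on each colour, and do this for every mark.

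If $\Omega$ is separated and $h\ne0$, then $\Omega\cap(\Omega-h)$ is regular for $\Psi_h(x)=(\Psi(x+h)-\Psi(x))/h$, which has degree $j-1$. Put $g_h(x)=g(x+h)\overline{g(x)}$.

Let $g$ be bounded and supported on a separated set, and let $j\ge1$, $d\mid m^k$ and $H=X/Nd$. On that set $\Psi(x)\equiv\Psi(y)\pmod d$ holds exactly when $x\equiv y\pmod d$. Orthogonality gives
\begin{align}
\sum_{\beta\in\T[d]}|Z(g,\Psi;\alpha+\beta)|^2
&=\E_{x_0\bmod d}\Bigl|H^{-1}\sum_{x\equiv x_0}g(x)e(\alpha\Psi(x))\Bigr|^2\label{eq:pars}\\
&=O(H^{-1})+H^{-1}\sum_{0\ne h\in B(O(H))}Z(g_{dh},\Psi_{dh};hd\alpha).\label{eq:diff}
\end{align}

\subsection{Two bounds for the entries}
In the next two lemmas $0<\lambda<1$ and $Nm\ll X^{1-\lambda}$. We take $g=w_X1_\Omega$ for a weight $w_X$, and $\gamma$ has conductor $d\mid m^k$.

\begin{lemma}\label{lem:vdc}
Let $l\ge0$ and $\sigma>0$, and assume $2^l\sigma\le2\lambda-1$ if $l\ge1$. Suppose that $\deg\Psi\ge l+2$, that $\Omega$ is regular, and that $Nd\ll X^{(l+2)\lambda-(2^{l+2}-2)\sigma}$. Then
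\[
|Z(g,\Psi;\gamma)|\lesssim X^{-\sigma}+Nm/Nd.
\]
\end{lemma}
\begin{proof}
We may assume that $\Omega$ is separated and that $d\nmid m$. First let $l=0$. Let $Q$ be the least multiple of $m$ with $d\mid Q^2$. Then $NQ\le Nm\,(Nd)^{1/2}\ll X^{1-\sigma}$, and $d^*=d/(d,Q)$ is a nontrivial divisor of $Q$. On a progression $x_0+Qy$ in $\Omega$ the phase is linear in $y$, with frequency $\gamma Q\Psi'(x_0)$. This is a nonzero element of $\T[d^*]$, and by separation each value occurs for at most $NQ/Nd^*$ classes $x_0$. Poisson summation in $y$ and \eqref{eq:pack} give
\[
|Z|\ll\frac1{Nd^*}\sum_{0\ne\xi\in(d^*\mathfrak D)^{-1}}\bigl(1+(X/NQ)^{1/n}|\xi|\bigr)^{-n-1}\ll\frac{NQ}X\ll X^{-\sigma}.
\]

Let $l\ge1$. By the first case we may assume $Nd>X^{2\lambda-2\sigma}$. Factor $d=d_1d_2$ with $X^{\lambda-2\sigma}\le Nd_1\le2YX^{\lambda-2\sigma}$. Then $Nd_2\gg X^\lambda/Y$, and $d_2$ satisfies the hypothesis for $(l-1,2\sigma)$. The conductor of $hd_1\gamma$ is $d_2/(d_2,h)$. Apply \eqref{eq:diff} modulo $d_1$, keeping only $\beta=0$ on the left. Induction and \eqref{eq:gcd} give
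\[
|Z|^2\lesssim Nd_1/X+X^{-2\sigma}+Nm/Nd_2\lesssim X^{-2\sigma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:vin}
Let $3\le M\le k-2$ be an integer with $2M\lambda^2>M+2$. If $\Omega$ is separated for $x^k$ and $X^{2\lambda}\le Nd\ll X^{M\lambda}$, then $|Z(g;\gamma)|\lesssim X^{-1/((M+1)(M+2))}$.
\end{lemma}
\begin{proof}
Put $D=M+1$, and let $Q$ be the least multiple of $m$ with $d\mid Q^{D+1}$. Write $Nd=X^u$, $NQ=X^\kappa$ and $H=X/NQ$. Then $1-\kappa\ge\lambda-u/(M+2)-o(1)$. Concavity in $u$ gives
\begin{equation}\label{eq:gap}
u(1-\kappa)\ge2M\lambda^2/(M+2)-o(1).
\end{equation}
Replace $x$ by $x+Qy$, average over $y\in B(H)$, and use \eqref{eq:sep}. We are left with sums $X^{-1}\sum_x|T(\mathbf a(x))|$ over $x\in\Omega\cap B(O(X))$, where
\[
a_j(x)=\gamma Q^j\binom kjx^{k-j}\qquad(1\le j\le D).
\]
By Lemma~\ref{lem:sample} and H\"older's inequality, it suffices to show that distinct $x,x'$ never give neighbours.

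Suppose that they do, and put $h=x-x'$. By separation, $a_j(x)-a_j(x')$ is $\gamma Q^jh$ times an integer prime to $m$. If $\gamma Q^{j+1}h=0$ in $\T$, this difference lies in $\T[Q]$. Nonzero points of $\T[Q]$ are at distance $\gg(NQ)^{-1/n}$ from $0$. Hence $\gamma Q^jh=0$, provided that $H^j\ge C\,NQ$ for a suitable $C>1$.

Since $\gamma Q^{D+1}=0$, downward induction gives $d\mid Q^jh$ for the least $j$ with $H^j\ge C\,NQ$. Thus $u\le1+j\kappa+o(1)$. Minimality gives $H^j<CX$, that is, $j(1-\kappa)\le1+o(1)$. Together these imply $u(1-\kappa)\le1+o(1)$, contrary to \eqref{eq:gap}.
\end{proof}

\subsection{The Gram matrix on a progression}
The case $d=1$ of the next lemma is the inequality used in \cite{CD}. For larger $d$ the error term involves only the number $|dS|$ of $d$-fibres that meet $S$.

\begin{lemma}\label{lem:gram}
Let $g$ be bounded and supported on a set $\Omega$ that is separated for $x^k$. Let $w_X\ge0$ be at least $1$ on the support of $g$. Let $d\mid m^k$ and $H=X/Nd\ge1$. Suppose that
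\[
\sum_{\beta\in\T[d]}|Z(w_X1_\Omega;\gamma+\beta)|^2\le\delta^2
\]
for every $\gamma\in\T[m^k]$ such that the conductor of $d\gamma$ has norm greater than $H$. Then every subset $S$ of an $m^k$-fibre satisfies
\[
\sum_{\alpha\in S}|Z(g;\alpha)|^2\ll1+\delta\,|dS|.
\]
\end{lemma}
\begin{proof}
Let $S'\subseteq S$ contain one point from each $d$-fibre that meets $S$. For each class $x_0$ modulo $d$, form the Gram matrix
\[
\mathcal G_{x_0}(\alpha,\alpha')=H^{-1}\sum_{x\equiv x_0}w_X(x)1_\Omega(x)e((\alpha-\alpha')x^k)\qquad(\alpha,\alpha'\in S').
\]
By \eqref{eq:pars}, the sum to be estimated is at most
\[
\E_{x_0}\sum_{\alpha\in S'}\Bigl|H^{-1}\sum_{x\equiv x_0}g(x)e(\alpha x^k)\Bigr|^2\ll\E_{x_0}\|\mathcal G_{x_0}\|,
\]
with the operator norm on the right. Split the matrix according to the conductor of $d(\alpha-\alpha')$. By \eqref{eq:pars}, each entry with conductor norm above $H$ has mean square at most $\delta^2$. This part therefore has mean Hilbert--Schmidt norm at most $\delta|S'|=\delta|dS|$.

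By M\"obius inversion, the other part is a signed sum of $O(1)$ matrices. Each keeps the entries with $\alpha-\alpha'\in\T[dd']$, for some $d'$ with $dd'\mid m^k$ and $Nd'\le H$. Such a matrix is block diagonal, with one block for each $dd'$-fibre. Let $u$ be supported on the integers $x\equiv x_0\pmod d$ in $\Omega\cap B(O(X))$. Then $|\sum u(x)e(\alpha x^k)|$ is constant on $d$-fibres. Orthogonality modulo $dd'$ and \eqref{eq:pack} give
\[
\frac1H\sum_{\alpha\text{ in a block}}\Bigl|\sum_xu(x)e(\alpha x^k)\Bigr|^2
\le\frac{Nd'}H\sum_{x_1\bmod dd'}\Bigl|\sum_{x\equiv x_1}u(x)\Bigr|^2\ll\sum_x|u(x)|^2.
\]
So each block has norm $O(1)$.
\end{proof}

\section{Moments on nested fibres}\label{sec:nested}
Let $0<r<1$, and let $\xi_1,\dots,\xi_J$ be positive, with $J\le k$ and $\sum\xi_j\le k$. Take $J$ disjoint blocks of marks, the $j$th having $\lfloor\ell\xi_j/k\rfloor$ members. Let $d_j$ be the $k$th power of the product of the $j$th block, so that $Nd_j\ll X^{\xi_j}\lesssim Nd_j$. Put $q_j=d_1\cdots d_j$, with $q_0=1$, and let $m$ be the product of all these marks. Thus $q_J=m^k$. A nonempty subset $S$ of a $q_J$-fibre is \emph{heavy} if
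\[
|S|\ge(Nq_j)^r\,|q_jS|\qquad(1\le j\le J).
\]
Say that the saving $v$ is \emph{available at $r$} if the $\xi_j$ can be chosen, independently of $\ell$, so that
\[
\min_{\alpha\in S}|Z(g;\alpha)|\lesssim X^{-v}
\]
for all such blocks, all heavy $S$, and all bounded $g$ supported on integers prime to $m$.

\subsection{Available savings}
Put $r_M=1/(M(M+1)(M+2))$ and
\[
u_0(r)=\frac3{1+4r},\qquad u_1(r)=\frac{4+6r}{1+12r},\qquad u_2(r)=\frac{5+20r}{1+28r}.
\]

\begin{proposition}\label{prop:save}
The saving $rU/2$ is available at $r$ in each of the following cases.
\begin{itemize}
\item[(a)] $U=\dfrac2{1+r}\Bigl(1-\Bigl(\dfrac{1-r}2\Bigr)^k\Bigr)$.
\item[(b)] $1/U=1/u_l(r)+1/k$ with $l\in\{0,1,2\}$. For $l=1$ assume $k\ge10$ and $r\le1/12$. For $l=2$ assume $k\ge10$ and $r\le1/36$.
\item[(c)] $1/U=1/M+1/k$, where $k\ge29$, $M$ is an integer in $[5,k/4]$, and $r\le r_M$.
\end{itemize}
\end{proposition}
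\begin{proof}
At each step we may split the support into separated sets.

(a) Take $J=k$. Define $\sigma_k=0$, $\xi_j=1-\sigma_j$ and $2\sigma_{j-1}=r\xi_j+\sigma_j$. Solving the recursion gives $\sigma_0=rU/2$. Put $R_j=|S|(Nq_j)^{-r}$, so that $|q_jS|\le R_j$. We claim that
\[
\sum_{\alpha\in q_jS}|Z(g,\Psi;c\alpha)|\lesssim G(c)R_jX^{-\sigma_j}
\]
whenever $0\ne c\in\OO$, $\deg\Psi=k-j$, and $g$ is bounded and supported on a regular set. This is trivial for $j=k$, and the case $j=0$, $c=1$ proves (a).

Assume the claim for $j$. Multiplication by $c$ is at most $G(c)$-to-one on a $d_j$-fibre. Apply Cauchy's inequality, then \eqref{eq:diff} on each $d_j$-fibre, and then the claim with $ch$ in place of $c$. Since $G(ch)\le G(c)G(h)$, we obtain from \eqref{eq:gcd} that the square of the sum at level $j-1$ is
\[
\lesssim R_{j-1}G(c)\cdot G(c)R_j\bigl(Nd_j/X+X^{-\sigma_j}\bigr)\lesssim G(c)^2R_{j-1}^2X^{-r\xi_j-\sigma_j}.
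\]
This is the claim for $j-1$.

(b) Take $J=2$ and
\[
\lambda=\frac k{k+u_l(r)},\qquad\xi_2=\frac{(l+2)\lambda}{1+(2^{l+3}-4)r},\qquad\sigma=2r\xi_2,\qquad\xi_1=\lambda-\sigma>0.
\]
Then $\xi_1+\xi_2=\lambda u_l(r)=U=k(1-\lambda)$, so $Nm\ll X^{1-\lambda}$. Also $\xi_2=(l+2)\lambda-(2^{l+2}-2)\sigma$. For $l\ge1$ the hypotheses give $2^l\sigma\le\lambda/2$ and $\lambda\ge2/3$, whence $2^l\sigma\le2\lambda-1$. Thus Lemma~\ref{lem:vdc} applies, in degree $k-1$, to every conductor dividing $d_2$.

Use Lemma~\ref{lem:gram} with $d=d_1$, so that $H\gg X^{1-\lambda+\sigma}$. The conductor of $d_1\gamma$ divides $d_2$. If its norm exceeds $H$, then \eqref{eq:diff}, Lemma~\ref{lem:vdc} and \eqref{eq:gcd} allow
\[
\delta^2\lesssim H^{-1}+X^{-\sigma}+Nm/H\ll X^{-2r\xi_2}.
\]
Since $S$ is heavy,
\[
\min_{\alpha\in S}|Z(g;\alpha)|^2\lesssim\frac1{|S|}+X^{-r\xi_2}\frac{|q_1S|}{|S|}\lesssim X^{-r(\xi_1+\xi_2)}=X^{-rU}.
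\]

(c) Take $J=1$, $\lambda=k/(k+M)\ge4/5$ and $\xi_1=U=M\lambda$. Again $Nm\ll X^{1-\lambda}$. The inequality $2M\lambda^2>M+2$ follows from $\lambda\ge4/5$ when $M\ge8$, and from $\lambda\ge29/(29+M)$ when $M=5,6,7$. Put $\sigma=Mr_M\le1/42$. Lemma~\ref{lem:vdc} with $l=1$ saves $X^\sigma$ for conductor norms between $X$ and $X^{2\lambda}$, and Lemma~\ref{lem:vin} does so for the larger ones. Lemma~\ref{lem:gram} with $d=1$ gives $\min_S|Z|^2\lesssim|S|^{-1}+X^{-\sigma}\lesssim X^{-rU}$.
\end{proof}

\subsection{Stopping at the first light fibre}
\begin{proposition}\label{prop:step}
Let $(s',\Delta')$ be admissible, with $s'+\Delta'\ge k+1$. Suppose that $v\in(0,1]$ is available at $r$, and that $\Delta=kr\le\Delta'$. If $s>s'+(\Delta'-\Delta)/v$, then $(s,\Delta)$ is admissible and $s+\Delta\ge k+1$.
\end{proposition}
\begin{proof}
The last assertion follows from $v\le1$, and it implies $s>1$. Choose $v_0<v$ with $(s-s')v_0\ge\Delta'-\Delta$. We prove \eqref{eq:adm} by induction on $\ell$. Let $\ell_0$ be large in terms of $k$ and $v-v_0$. Take $C_0$ at least $k\ell_0$ and at least the constant belonging to $(s',\Delta')$. The cases $\ell\le\ell_0$ are then trivial. For $\ell>\ell_0$ write $F=F_\ell$, and divide $\T$ into three parts.

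On the set where $|F|\le X^{-v_0}$, use $|F|^s\le X^{\Delta-\Delta'}|F|^{s'}$ and the admissibility of $(s',\Delta')$.

Draw the blocks in the definition of $v$ by taking one mark from each of $\mathcal P_1,\mathcal P_2,\dots$ in turn. For each resulting $m$, let $F^{(m)}$ be the part of $F$ with roots prime to $m$. The second part of $\T$ consists of the remaining points at which $|F^{(m)}|<|F|/2$ for some $m$. By inclusion--exclusion, at such a point
\[
|F(\alpha)|\ll\prod_{i\in I}|\mathcal P_i|^{-1}\cdot|F'(\pi^k\alpha)|
\]
for some nonempty set $I$ of indices and some $\pi=\prod_{i\in I}\pi_i$. Here $F'$ is the marked sum formed from the sets outside $I$. Raise this to the power $s$, sum over $I$ and $\pi$, and apply the induction hypothesis. The result is the right side of \eqref{eq:adm} times $O\bigl(\sum_IY^{(1-s+k-\Delta)|I|}\bigr)$, which is $O(1)$.

Let $E_0$ be the rest of $\T$. Choose the marks independently at random. Define $E_j$ as the set of points of $E_{j-1}$ whose $q_j$-fibre contains more than $(Nq_j)^r$ points of $E_{j-1}$. Thus $E_j$ depends only on the first $j$ blocks.

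We claim that $E_J$ is empty. Otherwise let $S$ be its nonempty intersection with a $q_J$-fibre. Each step after the $j$th deletes whole $q_j$-fibres. Every $q_j$-fibre meeting $S$ therefore still contains more than $(Nq_j)^r$ points of $S$, so $S$ is heavy. By unique factorization, $F^{(m)}(\alpha)=(\log Y)^\ell Z(g;\alpha)$ with $g$ bounded and supported on integers prime to $m$. Since $S\subseteq E_0$, it follows that $X^{-v_0}\ll X^{C/\ell-v}(\log Y)^\ell$, with $C$ depending only on $k$. This is false for $\ell>\ell_0$ and large $Y$.

Let $F^{[j]}$ be the marked sum formed from the sets not used in the first $j$ blocks. Then $F^{[j-1]}(\alpha)=\E_{d_j}F^{[j]}(d_j\alpha)$, and $E_{j-1}$ does not depend on $d_j$. Jensen's inequality gives
\[
\E\int_{E_{j-1}}|F^{[j-1]}(q_{j-1}\alpha)|^s\,d\alpha
\le\E\int_{E_j}|F^{[j]}(q_j\alpha)|^s\,d\alpha+\E\int_{E_{j-1}\setminus E_j}|F^{[j]}(q_j\alpha)|^s\,d\alpha.
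\]
The set $E_{j-1}\setminus E_j$ contains at most $(Nq_j)^r$ of the $Nq_j$ points of any $q_j$-fibre. Summing over $j$, we obtain
\[
\int_{E_0}|F|^s\le\sum_{j=1}^J\E\,(Nq_j)^{r-1}\int_\T|F^{[j]}|^s.
\]
If the first $j$ blocks contain $i$ marks, then $i\ge1$ and $(Nq_j)^{r-1}\le Y^{(\Delta-k)i}$. The induction hypothesis with $\ell-i$ sets completes the proof.
\end{proof}

\section{The numerical coefficient}\label{sec:num}
Define $u(r)=2/(1+r)$ for $1/5<r\le1$, and continue it as follows.
\begin{itemize}
\item For $3\le k\le9$, use $u_0$ on $(0,1/5]$.
\item For $10\le k\le28$, use $u_0$ on $(1/12,1/5]$, $u_1$ on $(1/36,1/12]$ and $u_2$ on $(0,1/36]$.
\item For $k\ge29$, make the same choices above $r_5=1/210$. With $M_0=\lfloor k/4\rfloor$, put $u=M$ on $(r_{M+1},r_M]$ for $5\le M<M_0$, and $u=M_0$ on $(0,r_{M_0}]$.
\end{itemize}
Let $v(r)$ be the corresponding saving of Proposition~\ref{prop:save}, using (a) for $r>1/5$. It is piecewise continuous and at most $1/2$. Put
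\[
\mathcal I(\rho)=\int_\rho^1\frac{2\,dr}{r\,u(r)}.
\]

\begin{lemma}\label{lem:price}
Let $b$ be a positive integer with $\rho=b/(k^2(k-1))\le1/5$. Then $G_\K(k)\le\max\{H_\K(k),S\}$ for some
\[
S\le k\mathcal I(\rho)+2\log(1/\rho)+b-0.7.
\]
\end{lemma}
\begin{proof}
Start from $(2,k-1)$ and apply Proposition~\ref{prop:step} in small steps. The increments of $s$ form a Riemann sum for $k\int dr/v(r)$. Also $2\le k\int_{1-1/k}^1dr/v(r)$. Hence $(s,k\rho')$ is admissible whenever $0<\rho'\le\rho$ and $s>k\int_{\rho'}^1dr/v(r)$. Take $\rho'$ slightly below $\rho$. Then Theorem~\ref{thm:transfer} applies to the least even $S$ greater than $b+k\int_\rho^1dr/v(r)$. This $S$ exceeds $2k$, because $\mathcal I(1/5)=4/5+\log5=2.4094\ldots$.

For $r\le1/5$ we have $1/v=2/(ru)+2/(kr)$. For $r>1/5$ we have $1/v\le(1-0.4^k)^{-1}\cdot2/(ru)$, and $2.41k\cdot0.4^k/(1-0.4^k)<1/2$ for $k\ge3$. Therefore
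\[
S\le b+2+k\mathcal I(\rho)+\tfrac12+2\log(1/(5\rho)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The local assertions were proved in Section~\ref{sec:local}. For $u_0,u_1,u_2$ the integrands of $\mathcal I$ are respectively
\[
\frac2{3r}+\frac83,\qquad\frac1{2r}+\frac{21}{4+6r},\qquad\frac2{5r}+\frac{48}{5+20r}.
\]

Let $3\le k\le9$. Then $\mathcal I(\rho)\le1.87+\frac23\log(1/\rho)$. Taking $b=k$ gives
\[
S/k\le2.87+(2/3+2/k)\log(k^2-k),
\]
which is less than $6.68$ for each of these seven values of $k$.

For $k\ge10$ we have
\[
\mathcal I(\tfrac1{36})=\tfrac45+\log5+\tfrac23\log\tfrac{12}5+\tfrac{14}{45}+\tfrac12\log3+\tfrac72\log\tfrac{27}{25}<4.1229.
\]
As long as $u_2$ is in use, it follows that
\begin{equation}\label{eq:I}
\mathcal I(\rho)<4.1229+\frac25\log\frac1{36\rho}+\frac{12}5\log\frac{10}{9(1+4\rho)}<2.943+\frac25\log\frac1\rho.
\end{equation}
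For $10\le k\le28$ take $b=13$. Then
\[
S\le2.943k+(0.4k+2)\log\bigl(k^2(k-1)/13\bigr)+12.3.
\]
The right side is convex for $k\ge10$. It is less than $67.2$ at $k=10$ and less than $192.4$ at $k=28$. These are below the values $68.73$ and $192.444$ of $6.873k$. Thus $S\le6.873k$ for all $3\le k\le28$, and in this range $6.873k\le6.2k+6\log k$.

Finally let $k\ge29$ and take $b=10$. From $4M_0\le k\le4M_0+3$ we obtain $1\le r_{M_0}/\rho\le6.4$. By \eqref{eq:I}, $\mathcal I(r_5)<5.036$. The interval $(r_{M+1},r_M]$ contributes
\[
\frac2M\log\Bigl(1+\frac3M\Bigr)\le\frac6{M+1/6}-\frac6{M+7/6}.
\]
For $M=5$ the two sides are $0.1880\ldots$ and $0.1883\ldots$. For $M\ge6$ the inequality follows from $\log(1+x)\le x(6+x)/(6+4x)$. The sum telescopes, and since $M_0\ge7$,
\[
\mathcal I(\rho)\le5.036+\frac{36}{31}-\frac6{M_0+1/6}+\frac{2\log6.4}{M_0}\le6.2-\frac2{M_0}\le6.2-\frac8k.
\]
Lemma~\ref{lem:price} gives $S\le6.2k+6\log k-3$, which is less than $6.873k$ for $k\ge29$.
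\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dav}]
The first column of the table is contained in Theorem~\ref{thm:main}. The ratio $6.2+(6\log k)/k$ is less than $6.44$ for $k\ge120$ and less than $6.206$ for $k\ge10^4$. This gives the other columns. For $k\ge10^4$ we also have $\sqrt k\le0.01k$, so the first assertion holds with cutoff $10^4$. The limiting bound follows from $H_\K(k)\le4k+O_\K(\log^2k)$.

For $k\ge3$ the uniform bound follows from $H_\K(k)\ll k\log(2k)$. For $k=2$, apply Theorem~\ref{thm:transfer} to the pair $(2,1)$ with $b=3$ and $S=6$. It gives $G_\K(2)\le\max\{H_\K(2),6\}\ll1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CD} S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.
\bibitem{Dav} M. Davidson, \emph{Efficient differencing and linear bounds in the Waring--Siegel problem}, arXiv:2611.38310.
\bibitem{DavQ} M. Davidson, \emph{Linear bounds and restricted moments in Waring's problem}, arXiv:2611.38306.
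\bibitem{HB78} D. R. Heath-Brown, \emph{Hybrid bounds for Dirichlet $L$-functions}, Invent. Math. \textbf{47} (1978), 149--170.
\bibitem{HB17} D. R. Heath-Brown, \emph{A new $k$th derivative estimate for exponential sums via Vinogradov's mean value}, Proc. Steklov Inst. Math. \textbf{296} (2017), 88--103.
\bibitem{Hua} L.-K. Hua, \emph{On exponential sums over an algebraic number field}, Canad. J. Math. \textbf{3} (1951), 44--51.
\bibitem{Nar} W. Narkiewicz, \emph{Elementary and Analytic Theory of Algebraic Numbers}, 3rd ed., Springer, 2004.
\bibitem{Ser} J.-P. Serre, \emph{Local Fields}, Springer, 1979.
\bibitem{Sie} C. L. Siegel, \emph{Generalization of Waring's problem to algebraic number fields}, Amer. J. Math. \textbf{66} (1944), 122--136.
\bibitem{W92} T. D. Wooley, \emph{Large improvements in Waring's problem}, Ann. of Math. \textbf{135} (1992), 131--164.
\bibitem{W19} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. London Math. Soc. \textbf{118} (2019), 942--1016.
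\bibitem{Wnew} T. D. Wooley, \emph{Explicit linear bounds in Waring's problem}, preprint (2026), Hexagon:2611.01301.
\end{thebibliography}
\end{document}
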